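\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Poisson structures on connected sums]{Topologically stable Poisson structures on connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson structure on a $2n$-manifold is topologically stable, or log-symplectic, if its top power vanishes transversally. For each $n\ge3$ we give explicit simply connected manifolds $X_d$ with the integral homology of $S^2\times\CP^{n-1}$ and the following property. If $M$ is any closed stably almost complex $2n$-manifold, then $M\#X_d$ is log-symplectic for all large $d$. For even $n$ we also assume that $\chi(M)>2$ or that some degree two class has non-zero top power. This determines all possible Betti numbers of closed orientable log-symplectic manifolds with non-empty singular locus in dimensions $6,10,14,\dots$. As a further example, every closed stably almost complex manifold of even dimension at least six has a log-symplectic blow-up.
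\end{abstract}
\maketitle

\section{Introduction}

O.~Radko \cite{Ra} classified the Poisson structures on a closed oriented surface that vanish linearly along curves. Her invariants are the arrangement of the curves, their modular periods and a regularized volume. In dimension $2n$ the corresponding condition is that $\pi^n$ vanish transversally. Such structures are now called \emph{log-symplectic}. V.~Guillemin, E.~Miranda and A.~R.~Pires \cite{GMP} described them near the singular locus $\{\pi^n=0\}$. I.~M\u{a}rcu\c{t} and B.~Osorno Torres \cite{MO1} described their small deformations, which preserve the topology of that locus.

A global theory has to begin by asking which closed manifolds carry such structures. Two basic obstructions are known in the orientable case. The manifold must be stably almost complex \cite{CGW,CK}. If the singular locus is not empty, it must also have real classes $a,b$ of degree two with
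\begin{equation}\label{ab}
b^2=0,\qquad a^{n-1}b\neq0;
\end{equation}
see \cite{MO2,Ca}. Its Betti numbers are then at least those of $S^2\times\CP^{n-1}$.

In dimension four, G.~Cavalcanti \cite{Ca} used work of J.~Etnyre and T.~Fuller \cite{EF} to show that $M\#(S^2\times S^2)$ is log-symplectic for every closed simply connected $M$. On open manifolds there is an $h$-principle \cite{FMM}. In dimension six and above, the published closed examples we know of come from symplectic manifolds or from lower-dimensional examples by fibrations and surgeries.

Our main result is an analogue of Cavalcanti's theorem in all higher dimensions, with no condition on the fundamental group. Let $M$ be a closed connected stably almost complex manifold of dimension $2n\ge6$. If $n$ is even, suppose that $\chi(M)>2$ or that $a^n\ne0$ for some $a\in H^2(M;\R)$. We prove that
\begin{itemize}
\item $M\#X_d$ is log-symplectic for all large $d$, where $X_d$ is an explicit simply connected manifold with the integral homology of $S^2\times\CP^{n-1}$ (Theorem~\ref{main});
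\item so is the connected sum of $M$ with a product of $n$ surfaces of large genus, and so is a blow-up of $M$ (Section~\ref{examples}).
\end{itemize}
The summand $X_d$ adds only the homology that (\ref{ab}) demands. Consequently, for odd $n$, condition (\ref{ab}) and Poincar\'e duality give the only restrictions on Betti numbers (Corollary~\ref{betti}). The statement about blow-ups needs no extra hypothesis for even $n$.

The starting point is a theorem of Y.~Eliashberg and E.~Murphy \cite{EM}. It gives symplectic forms on connected sums with conical singularities, whose links are overtwisted. We construct a closed symplectic hypersurface, cut out by a function, that passes through all the singular points. A logarithmic pole along the boundary of its neighborhood then removes the singularities without changing the manifold.

The last step adapts the Thurston--Gompf argument as it is used in \cite{Ca,CK}. The hypersurface comes from S.~Donaldson's theory \cite{Do} in the relative form of J.-P.~Mohsen \cite{Mo}, with an estimate modeled on E.~Giroux's construction of open books \cite{Gi}. Related hypersurfaces with boundary were constructed by F.~Presas \cite{Pr} and, with prescribed concave boundary in dimension four, by Etnyre and M.~Golla \cite{EG}.

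We do not decide whether the two obstructions above suffice for $M$ itself to be log-symplectic. The number $d$ depends on $M$, and we give no estimate for it.

\section{Topologically stable Poisson structures and negative nodes}

Throughout, $n\ge3$. On $\C^n$ we write $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\omega_0=d\lambda_0$. The area form of $\C$ is denoted by $A$.

\subsection{Two results on symplectic structures}

\begin{thm}[{Eliashberg--Murphy \cite[Theorem 1.1]{EM}}]\label{em}
Let $W$ be a compact connected $2n$-dimensional cobordism between non-empty contact manifolds, with overtwisted negative boundary. Suppose that the symplectization forms near $\partial W$ extend to a non-degenerate $2$-form on $W$. Then $W$ has the structure of a Liouville cobordism between the given contact manifolds.
\end{thm}

Let $(N,\omega)$ be symplectic, with a compatible almost complex structure and associated metric $g$. Let $L$ be a Hermitian line bundle with curvature $-i\omega$. Derivatives of sections of $L^k$ are measured in the metric $g_k=kg$.

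A sequence of sections $\sigma=\sigma_k$ is \emph{approximately holomorphic} if $\sigma$, $\nabla\sigma$, $\nabla^2\sigma$ are $O(1)$ and $\bar\partial\sigma$, $\nabla\bar\partial\sigma$ are $O(k^{-1/2})$. It is \emph{uniformly transverse along} a submanifold $S$ if there is $\eta>0$ with the following property for large $k$: at each point of $S$, either $|\sigma|\ge\eta$, or $\nabla\sigma|_{TS}$ has a right inverse of norm at most $1/\eta$. In the second case,
\begin{equation}\label{hyperplane}
\bigl|\nabla\sigma|_{E}\bigr|\ge\eta\quad\text{for every real hyperplane }E\subset TS.
\end{equation}
To see this, compose with a unit covector annihilating the image of $E^\perp$.

\begin{thm}[Donaldson \cite{Do}, Auroux \cite{Au}, Mohsen \cite{Mo}]\label{trans}
\begin{enumerate}
\item Let $S\subset N$ be a compact submanifold or a compact domain. An approximately holomorphic sequence can be made uniformly transverse along $S$ by adding an approximately holomorphic sequence of arbitrarily small $C^1$-norm.
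\item If $N$ is closed and K\"ahler, there is a bounded sequence of holomorphic sections that is uniformly transverse along $N$.
\end{enumerate}
\end{thm}

In (1) the perturbation is a sum of sections concentrated near points of $S$, and $N$ need not be closed.

\begin{defn}
A complex function $\varphi$ on $(N,\omega)$ is \emph{positive} at a point if $\omega^{n-1}\wedge\varphi^*A$ is a positive multiple of $\omega^n$ there.
\end{defn}

An equivalent condition is $|\partial\varphi|>|\bar\partial\varphi|$. It implies that the level set is smooth and symplectic. At a zero of $\varphi$ it is unchanged by multiplying $\varphi$ by a nowhere vanishing function, so there it also makes sense for sections of line bundles.

\subsection{Modular periods and volume}

Let $Z\subset N$ be a hypersurface with local defining function $x$. Let $\Omega$ be a symplectic form on $N\setminus Z$ that is locally the sum of $\frac{dx}{x}\wedge\theta$ and a smooth form, where $\theta$ is smooth and $x\Omega^n\ne0$ along $Z$. The log-symplectic structures with singular locus $Z$ are exactly the inverses of such forms \cite{GMP}.

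The form $\theta|_Z$ is closed and defines the symplectic foliation of $Z$. It takes the value $\pm1$ on a modular vector field. If the leaves in a component of $Z$ are the fibers of a map to a circle, the \emph{modular period} of that component is the absolute value of the integral of $\theta$ over the circle. If $N$ is closed and oriented, the \emph{regularized volume} is the principal value of $\int_N\Omega^n$.

\subsection{Negative nodes}

On $\C^n\setminus0$ put
\[
q(z)=z_1^2+\dots+z_n^2,\qquad \beta=\tfrac12|q|^2\,d\arg q,\qquad \lambda_-=\lambda_0-|z|^{-2}\beta .
\]
Let $\alpha_-$ be the restriction of $\lambda_-$ to the unit sphere. Setting $e^\rho=|z|^2$, we have $\lambda_-=e^\rho\alpha_-$. The form $\alpha_-$ appears in \cite{NvK}.

\begin{lem}\label{cone}
The form $d\lambda_-$ is symplectic and induces the non-complex orientation. The function $\bar q$ is positive everywhere on $\C^n\setminus0$. The contact form $\alpha_-$ is overtwisted, and $K=S^{2n-1}\cap\{q=0\}$ is a contact submanifold tangent to its Reeb field.
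\end{lem}

\begin{proof}
Let $\nu=\lambda_0\wedge\omega_0^{n-1}$ on the sphere. There we have
\[
\beta\wedge\omega_0^{n-1}=2|q|^2\nu,\qquad
2\beta\wedge\omega_0^{n-1}+(n-1)\lambda_0\wedge d\beta\wedge\omega_0^{n-2}=4\nu .
\]
The first identity follows by contraction with the Hopf field. The second is the radial contraction of $d\beta\wedge\omega_0^{n-1}=\frac4n|z|^2\omega_0^n$. Since $\beta\wedge d\beta=0$, they give
\[
\alpha_-\wedge(d\alpha_-)^{n-1}=(2|q|^2-3)\,\nu .
\]
As $|q|\le1$ on the sphere, this proves the first claim.

The form $d\lambda_--\omega_0$ lies in the ideal generated by $dq$ and $d\bar q$. Hence $(d\lambda_-)^{n-1}\wedge\bar q^*A=-\frac4n|z|^2\omega_0^n$, and $\bar q$ is positive.

On $K$ and on the pages $\{\arg q=\mathrm{const}\}$ we have $\alpha_-=\lambda_0$. Thus $\alpha_-$ is supported by the Milnor open book of $q$, traversed backwards. Its page is $T^*S^{n-1}$ and its monodromy is a left-handed Dehn twist. Such a contact structure is overtwisted by \cite[Theorem 1.1]{CMP}. Finally, the Hopf field $R=2iz$ preserves $\alpha_-$ and $K$, and $\alpha_-(R)=1-2|q|^2$. So $R$ is the Reeb field along $K$.
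\end{proof}

\begin{defn}
A symplectic form on a punctured neighborhood of a point $p$ has a \emph{negative node} at $p$ if it equals $d\lambda_-$ in a chart centered at $p$. A function is \emph{standard at $p$} if near $p$ it is a positive constant times $\bar q$ in that chart.
\end{defn}

By homogeneity, both notions are preserved when the form is multiplied by a positive constant.

\subsection{The index}

\begin{defn}
Let $M$ be a closed connected $2n$-manifold with a stable almost complex structure and the induced orientation. Its \emph{index} is
\[
m=\tfrac{(-1)^n}{2}\bigl(\chi(M)-2-c_n[M]\bigr).
\]
\end{defn}

\begin{lem}\label{nodes}
The index $m$ is an integer. If $m>0$, then $N=M\#\C^n$ carries a symplectic form $d\lambda$, defined away from $m$ negative nodes, with $\lambda=\lambda_-$ near the nodes and $\lambda=\lambda_0$ near infinity.
\end{lem}

\begin{proof}
Regard $N$ as $M$ minus a point. The constant framing of $\C^n$ extends to a stable framing of $S^{2n}$. Hence there are a complex bundle $V$ of rank $n$ on $N$ and an oriented isometry $TN\oplus\R\cong V\oplus\R$, both standard near infinity. Relative to a constant vector field at infinity, the Euler numbers are $e(TN)=\chi(M)-2$ and $e(V)=c_n[M]$.

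Let $s$ be the image of the section $(0,1)$ under this isometry. Wherever $s\ne(0,-1)$, the shortest rotation from $s$ to $(0,1)$ identifies $TN$ with $V$. This defines an almost complex structure $J$. Generically $s$ meets $(0,-1)$ transversally at finitely many points. Since $N$ is connected, we may cancel points of opposite signs.

Near a remaining point, the rotation acts on $TN$ approximately as the reflection $R_w$ in the real hyperplane $w^\perp$, where $w$ is the $V$-component of $s$. So, up to homotopy and in an orientation-reversing chart,
\[
J=R_w\circ i\circ R_w ,
\]
where $w$ is a vector field with a non-degenerate zero. This zero contributes $\deg w$ to $e(TN)$. The corresponding section $R_ww=-w$ contributes $-\deg w$ to $e(V)$, because the chart reverses orientation. Therefore $2\sum\deg w=e(TN)-e(V)$, and $m$ is an integer.

Suppose $m>0$. Then there are exactly $m$ points, each with $\deg w=(-1)^n$, and after a homotopy we may take $w=i\bar z$. Now $J=i$ on $\ker dq$ and $J=-i$ on its orthogonal complement $\C\bar z$. The form $d\lambda_-$ restricts to $\omega_0$ on $\ker dq$, and $\bar q$ is positive for it. So near the node $J$ is homotopic to a structure compatible with $d\lambda_-$.

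Remove small balls around the nodes and a neighborhood of infinity. By Lemma~\ref{cone}, Theorem~\ref{em} applies to the resulting cobordism. Attaching the cylindrical ends to it restores $N$ minus the nodes and gives $\lambda$.
\end{proof}

\begin{lem}\label{index}
Let $M$ be closed, connected and stably almost complex. Suppose that $n$ is odd, or $\chi(M)>2$, or $a^n\ne0$ for some $a\in H^2(M;\R)$. Then $M$ has a stable almost complex structure of positive index, inducing one of its two orientations.
\end{lem}

\begin{proof}
For odd $n$ the group $\widetilde{KO}(S^{2n})$ is finite, while a generator of $\widetilde K(S^{2n})$ has $c_n=\pm(n-1)!$. Add suitable multiples of its pullback under a degree one map $M\to S^{2n}$. This preserves the stable real bundle and changes $c_n[M]$ by arbitrarily large amounts of either sign.

Let $n$ be even. Conjugating a trivial summand reverses the orientation and the sign of $c_n[M]$. We may thus assume $c_n[M]\le0$, which suffices if $\chi(M)>2$. If $a^n\ne0$, we may take $a=c_1(L)$ for a line bundle $L$. After adding $j(L-\bar L)$, the number $c_n[M]$ is a polynomial in $j$ with leading term $(2j)^na^n[M]/n!$. For one of the orientations it tends to $-\infty$.
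\end{proof}

\subsection{Trading nodes for poles}

\begin{lem}\label{fold}
Let $N$ be closed and oriented, and let $\omega$ be a log-symplectic form defined away from finitely many negative nodes. Let $\varphi$ be a complex function on an open set $U$ that misses the singular locus. Suppose that
\begin{itemize}
\item $F=\varphi^{-1}(0)$ is compact and contains all the nodes;
\item $\varphi$ is standard at the nodes;
\item the rest of $F$ is connected, and $\varphi$ is positive along it.
\end{itemize}
Then for every $\ell\ge1$ there is a log-symplectic form on all of $N$ whose singular locus consists of that of $\omega$ and $\ell$ new components. The modular periods of the new components and the regularized volume can be prescribed arbitrarily.
\end{lem}

\begin{proof}
By Lemma~\ref{cone}, we can shrink $U$ so that $\varphi$ is a proper map onto an open disc $D$ and is positive away from the nodes. Its fibers over $D\setminus0$ are then smooth and connected. Orient $U$ by $\omega$. Choose disjoint closed discs $D_1,\dots,D_\ell\subset D$, with $0$ in the interior of $D_1$.

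At each node replace $\lambda_-$ by $\lambda_0-\psi|z|^{-2}\beta$. Here $\psi$ vanishes near the node and equals $1$ outside a ball that $\varphi$ maps into the interior of $D_1$. We obtain a closed form $\omega'$ that is smooth on $U$ and equals $\omega_0$ near the nodes. Since $\omega'-\omega$ lies in the ideal generated by $d\varphi$ and $d\bar\varphi$, the form
\[
\mu=\omega'^{\,n-1}\wedge\varphi^*A=\omega^{n-1}\wedge\varphi^*A
\]
is positive on $U$ away from the nodes.

Let $v$ be a real function with compact support in $D$, smooth except for simple poles along the circles $\partial D_i$. Require $v\ge0$ outside the discs and $v\le-C$ inside them. Put $\Omega=\omega'+\varphi^*(vA)$. This form is closed, and
\[
\Omega^n=\omega'^{\,n}+n\,(v\circ\varphi)\,\mu .
\]
Outside the discs, the first term is positive and the second is non-negative. Near the nodes, the first term is negative and the second is non-positive. On the rest of $\bigcup\varphi^{-1}(D_i)$ the form $\mu$ is bounded below, so $\Omega^n$ is negative for large $C$. Along $\varphi^{-1}(\partial D_i)$ it has a simple pole. Thus $\Omega$ is log-symplectic.

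The new modular periods are the periods of the residues of $vA$, which we may choose freely. The principal value of $\int_U\Omega^n$ is
\[
\int_U\omega'^{\,n}+n\,\mathrm{vol}\cdot\mathrm{P.V.}\!\int_DvA,
\]
where $\mathrm{vol}>0$ is the integral of $\omega'^{\,n-1}$ over a regular fiber. We can give it any value by increasing $v$ outside the discs or decreasing $v$ inside them.
\end{proof}

\section{An existence theorem for connected sums}

\begin{defn}
A \emph{singular fiber of order $k$} in a log-symplectic manifold $X$ is a complex function $f$, on an open set missing the singular locus, with the following properties. Its zero set is compact and connected, and $f$ is positive along it except at one point $p$. Near $p$ there are complex coordinates in which the form is K\"ahler and $f$ is holomorphic, has an isolated critical point, and vanishes to order $k$.
\end{defn}

\begin{thm}\label{general}
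Let $M$ be a closed connected stably almost complex manifold of dimension $2n\ge6$ with positive index. There is a number $k$ with the following property. If a closed connected orientable log-symplectic $2n$-manifold $X$ has a singular fiber of order greater than $k$, then $M\#X$ is log-symplectic.

The singular locus can be taken to consist of that of $X$ and any number $\ell\ge1$ of new components. Their modular periods and the regularized volume can be prescribed arbitrarily.
\end{thm}

Here $X$ is oriented by its symplectic form near $p$. The proof rests on the following lemma. We call a homogeneous polynomial \emph{non-degenerate} if it has no critical point other than the origin.

\begin{lem}\label{hyp}
Let $M$ have positive index, let $k$ be sufficiently large, and let $P$ be a non-degenerate homogeneous polynomial of degree $k$ on $\C^n$. Then $N=M\#\C^n$ carries a form $d\lambda$ as in Lemma~\ref{nodes} and a function $\varphi:N\to\C$ such that
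\begin{itemize}
\item $\varphi=P$ near infinity;
\item $\varphi$ is standard at the nodes and positive at all its other zeros.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the setting.} On $\CP^n=\C^n\cup H$ choose a $U(n)$-invariant K\"ahler form that gives lines area $2\pi$ and is a constant multiple of $\omega_0$ on the unit ball. After rescaling, insert the form of Lemma~\ref{nodes} into the ball $|z|<1/2$. This gives a symplectic form $\omega$ on $N\cup H$ minus the nodes, with a primitive $\lambda$ away from $H$.

The bundle $L=\mathcal O(H)$ has a connection with curvature $-i\omega$. Away from $H$ it has a unit section $\mathbf e$ with $\nabla\mathbf e=-i\lambda\mathbf e$. For $|z|\ge1/2$ the holomorphic section $z_0$ defining $H$ is a positive multiple of $\mathbf e$. We extend $z_0$ over $N$ as such a multiple.

Identify a punctured neighborhood of the nodes with $(-\infty,1]\times Y$, so that $\lambda=e^\rho\alpha$. Here $Y$ is a union of spheres and $\alpha$ is a constant multiple of $\alpha_-$. Let $h:Y\to\C$ be the restriction of $\bar q$ to the unit spheres, extended independently of $\rho$. Put $K=h^{-1}(0)\subset Y$, $\xi=\ker\alpha$ and $\xi_K=\xi\cap TK$. We place $Y$ and $K$ at the level $\rho=0$.

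Choose a compatible $J$ that is standard for $|z|\ge1/2$. On the ends, require that it be independent of $\rho$, preserve $\xi$ and $\xi_K$, and send $\partial_\rho$ to the Reeb field. By Lemma~\ref{cone} we can also arrange that $dh$ is complex linear along $\{h=0\}$. Since $h$ vanishes transversally, it follows that $|\bar\partial h|_g\le C|h|$ for $-2\le\rho\le1$.

\emph{Step 2: a transverse section.} Take holomorphic sections on $\CP^n$ from Theorem~\ref{trans}(2). After a small perturbation their zero sets are transverse to $H$. Cut them off in $1/2\le|z|\le1$ and extend by zero. Now apply Theorem~\ref{trans}(1) three times, with successively smaller perturbations, each cut off in $3\le|z|\le4$. We get an approximately holomorphic sequence $\sigma$, unchanged for $|z|\ge4$, that is uniformly transverse along
\begin{enumerate}
\item[(a)] the complement of $\{\rho<-2\}$;
\item[(b)] $Y$;
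\item[(c)] $K$.
\end{enumerate}

\emph{Step 3: reaching the nodes.} On the ends put
\[
u=\exp\bigl(-k(e^\rho-1)\bigr)\,\mathbf e^k,\qquad \hat h=\sqrt k\,h .
\]
Then $\nabla u=-ke^\rho(d\rho+i\alpha)u$, so $u$ is holomorphic. Let $\chi_+$ be a cutoff supported in $\{\rho<1\}$ and equal to $1$ for $\rho\le1/2$. Let $\chi_-$ vanish for $\rho\le-2$ and equal $1$ outside $\{\rho<-1\}$. Define
\[
s=\chi_+\hat h\,u-\chi_-\sigma .
\]
We claim that for large $k$ the section $s$ is positive at all its zeros.

Outside $\{\rho<1/2\}$, the section $s$ is exponentially $C^1$-close to $-\sigma$, so the claim follows from (a). For $-2\le\rho\le-1$, the function $s/u$ is exponentially $C^1$-close to $\hat h$, and for $\rho\le-2$ it equals $\hat h$. So the claim holds for $\rho\le-1$ too.

At a zero with $-1\le\rho\le1/2$ we have $\hat hu=\sigma$, and therefore
\begin{equation}\label{ds}
\nabla s=u\,d\hat h-ke^\rho(d\rho+i\alpha)\,\sigma-\nabla\sigma .
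\end{equation}
All norms and distances are now taken in $g_k$. We have $|d\hat h|\le C$ and $|\bar\partial\hat h|\le C|h|$. Thus $|u\,\bar\partial\hat h|\le C|\sigma|/\sqrt k$, and $\bar\partial s=O(k^{-1/2})$ at these zeros. It is enough to bound $|\nabla s|$ below there by a positive constant.

Suppose instead that $\nabla s\to0$ along a sequence of such zeros with $k\to\infty$. Evaluate (\ref{ds}) on the unit vector along $\partial_\rho$. The first term vanishes, the third is bounded, and the second has size comparable to $\sqrt k|\sigma|$. Hence $\sigma\to0$. The second term vanishes on $\xi$, so we also have
\begin{equation}\label{dsxi}
(u\,d\hat h-\nabla\sigma)|_\xi\to0 .
\end{equation}
After passing to a subsequence, one of four cases occurs.

\emph{(i) $u\to0$, and $\sqrt k\rho\ge c>0$.} Then $|u|\le e^{-c\sqrt k}$. As $\sigma=\hat hu$, the first two terms of (\ref{ds}) tend to zero. So $\nabla\sigma\to0$, contrary to (a).

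\emph{(ii) $u\to0$, and $\sqrt k\rho\to0$.} The distance to $Y$ tends to zero, and $\nabla\sigma|_\xi\to0$ by (\ref{dsxi}). Since $\sigma$ is bounded in $C^2$, this contradicts (b) and (\ref{hyperplane}).

\emph{(iii) $|u|\to\infty$.} Then $|\hat h|=|\sigma|/|u|\to0$, so the points approach $\{h=0\}$. There $d\hat h|_\xi$ is bounded below, contrary to (\ref{dsxi}).

\emph{(iv) $|u|$ has a finite positive limit.} Then $\rho=O(1/k)$ and $\hat h\to0$, so the distance to $K$ tends to zero. Extend $\xi_K$ to a smooth subbundle $\xi'\subset\xi$ near $K$. Then $d\hat h|_{\xi'}\to0$, and (\ref{dsxi}) gives $\nabla\sigma|_{\xi'}\to0$. Since $\xi_K$ is a hyperplane in $TK$, this contradicts (c) and (\ref{hyperplane}).

The claim is proved. Near the nodes, $s/z_0^k$ is a positive function times $\bar q$. Multiplying it by a positive function equal to $1$ outside the ends, we get a function $\varphi$ on $N$ that is standard at the nodes and positive at its other zeros.

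\emph{Step 4: the behavior at infinity.} For $|z|\ge4$ the function $\varphi$ is a polynomial of degree $k$ with non-degenerate leading part. The form there is $i\partial\bar\partial\,G(\log|z|^2)$ with $G',G''>0$. Change $G$ for $|z|\ge5$, keeping these inequalities, so that near infinity $\lambda$ becomes a constant multiple of $\lambda_0$. Then divide $\lambda$ by that constant. Positivity is preserved because $\varphi$ is holomorphic where $G$ was changed.

The non-degenerate homogeneous polynomials of degree $k$ form a connected set. So there is a path of polynomials $P_t$ of degree $k$ from $\varphi$ to $P$, all with non-degenerate leading parts. They satisfy $|\partial P_t|\ge c|z|^{k-1}$ for large $|z|$. In that region replace $\varphi$ by $P_{t(|z|)}$, where $t$ goes from $0$ to $1$ and $|dt|\le\varepsilon/|z|$. The extra term in the derivative is $O(\varepsilon|z|^{k-1})$. For small $\varepsilon$ the new function is therefore positive there.
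\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $k$ as in Lemma~\ref{hyp}, and let $f$ be a singular fiber of order greater than $k$. Cut off the higher order terms of a K\"ahler potential and make a linear change of coordinates. The form on $X$ then equals $\omega_0$ on a small ball $B$ around $p$. For small $B$ the link $f^{-1}(0)\cap\partial B$ is connected, because $n\ge3$ \cite{Mi}. Hence $f^{-1}(0)\setminus B$ is connected.

Add to $f$ a small homogeneous polynomial $P$ of degree $k$, cut off near $\partial B$. The map $(z,P)\mapsto f(z)+P(z)$ is a submersion for $z\ne0$. By Sard's theorem we may choose a non-degenerate $P$ for which the new function is positive at all its zeros except $p$. Since $|\partial P|\ge c|z|^{k-1}$ and $f=O(|z|^{k+1})$, we may then cut off the summand $f$ in a much smaller ball without losing positivity. The function now equals $P$ near $p$.

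Take $N$, $\lambda$ and $\varphi$ from Lemma~\ref{hyp}. Multiply $\lambda$ by $\varepsilon^2$ and $\varphi$ by $\varepsilon^k$, and use $\varepsilon z$ as the coordinate near infinity. For small $\varepsilon$ these data agree with $\lambda_0$ and $P$ outside an arbitrarily small sphere, so we can insert them at $p$. We obtain a log-symplectic form with negative nodes on $M\#X$. We also obtain a function with compact zero set $F$, standard at all the nodes and positive along the rest of $F$.

It remains to check that $F$ minus the nodes is connected. Otherwise it has a component contained in the interior of $M\#B$. The form is exact there, with primitive $e^\rho\alpha$ near the nodes. By Stokes' theorem, letting $\rho\to-\infty$, that component has symplectic volume zero. This is impossible. Lemma~\ref{fold} now gives the theorem.
\end{proof}

\section{The smallest summands and Betti numbers}

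We now find singular fibers of arbitrarily high order in manifolds whose homology stays fixed. For $d\ge3$ put
\[
f_d=x_0x_1^{d-1}+x_1x_2^{d-1}+\dots+x_{n-2}x_{n-1}^{d-1}+x_n^d .
\]
The hypersurfaces $\{f_d=0\}\subset\CP^n$ are among the homology projective spaces of G.~Barthel and A.~Dimca \cite{BD}. Write $S^2=\{(w,t)\in\C\times\R:|w|^2+t^2=1\}$ and define
\[
X_d=\bigl\{(x,w,t)\in\CP^n\times S^2:\ f_d(x)=w\,x_0^d\bigr\}.
\]

\begin{prop}\label{xd}
The space $X_d$ is a closed simply connected $2n$-manifold with the integral homology groups of $S^2\times\CP^{n-1}$. It has an orientation-reversing involution. It carries a log-symplectic structure with a singular fiber of order $d-1$.
\end{prop}

\begin{proof}
Let $V_w=\{f_d=wx_0^d\}\subset\CP^n$. At a singular point of $V_w$ we have $x_n=0$. Suppose that the last non-zero coordinate is $x_j$, with $j\ge1$. The derivative in $x_j$ gives $x_{j-1}=0$. The derivative in $x_{j-1}$ then gives $x_j=0$, a contradiction. So the point is $[1:0:\dots:0]$, and $w=0$. At this point the derivative of the equation in $w$ is non-zero. Hence $X_d$ is smooth.

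The involution $t\mapsto-t$ exhibits $X_d$ as the double of $T=X_d\cap\{t\ge0\}$. The map $w$ makes $T\setminus V_0$ a fiber bundle over the punctured disc, so $T$ is homotopy equivalent to $V_0$.

The open set $V_0\cap\{x_1\ne0\}$ is $\C^{n-1}$, since we can solve for $x_0$. Its complement is the projective cone, with vertex $[1:0:\dots:0]$, over the hypersurface of the same kind in the variables $x_2,\dots,x_n$. In two variables that hypersurface is a point, and in three it is the union of $\C$ and a point. By induction, $V_0$ is paved by affine spaces, one of each dimension $0,\dots,n-1$. It therefore has the integral homology of $\CP^{n-1}$. It is simply connected by the Lefschetz hyperplane theorem.

The boundary of $T$ is connected, so $X_d$ is simply connected by van Kampen's theorem. Since $X_d$ retracts onto $T$,
\[
H_j(X_d)\cong H_j(T)\oplus H_j(T,\partial T)\cong H_j(V_0)\oplus H^{2n-j}(V_0).
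\]
These are the homology groups of $S^2\times\CP^{n-1}$.

Let $\tau$ be the area form of $S^2$ divided by $t$. On both open hemispheres it is a positive multiple of $w^*A$. Thus $\Omega=\omega_{FS}+\tau$ is K\"ahler on both halves of $X_d\setminus\{t=0\}$, where $\omega_{FS}$ is the Fubini--Study form. Over the equator the fibers are smooth and complex, so $\Omega^n$ has a simple pole there. Hence $\Omega$ is log-symplectic. On $\{t>0\}$ the holomorphic function $w$ has one critical point, near which it equals $f_d(1,x_1,\dots,x_n)$. It is a singular fiber of order $d-1$.
\end{proof}

Lemma~\ref{index}, Theorem~\ref{general} and Proposition~\ref{xd} together give our main result.

\begin{thm}\label{main}
Let $M$ be a closed connected stably almost complex manifold of dimension $2n\ge6$. If $n$ is even, suppose that $\chi(M)>2$ or that $a^n\ne0$ for some $a\in H^2(M;\R)$. Then for all sufficiently large $d$ the manifold $M\#X_d$ carries a log-symplectic structure with non-empty singular locus.
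\end{thm}

\begin{rem}
The extra hypothesis for even $n$ always holds for $M\#\CP^n$. The stable almost complex hypothesis is necessary away from a point, since $M$ minus a point is an open subset of $M\#X_d$.
\end{rem}

\begin{example}
A closed oriented $6$-manifold is stably almost complex exactly when $w_2$ has an integral lift. So in dimension six, $M\#X_d$ is log-symplectic for large $d$ if and only if $M$ is spin$^c$.
\end{example}

\begin{cor}\label{betti}
Let $n\ge3$ be odd. Non-negative integers $b_0,\dots,b_{2n}$ are the Betti numbers of a closed connected orientable log-symplectic $2n$-manifold with non-empty singular locus if and only if
\[
b_0=1,\qquad b_j=b_{2n-j},\qquad b_n\text{ is even},\qquad b_{2j}\ge2\ \text{ for }0<j<n .
\]
For even $n\ge4$, every sequence with $b_0=1$, $b_j=b_{2n-j}$ and $b_{2j}\ge4$ for $0<j<n$ occurs.
\end{cor}

\begin{proof}
The first three conditions follow from connectedness and Poincar\'e duality. For the last, take $a,b$ as in (\ref{ab}). Multiplication by $a^{n-1-j}b$ kills the non-zero class $a^{j-1}b$ but does not kill $a^j$. So these two classes are independent.

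Conversely, apply Theorem~\ref{main} to a connected sum $M$ of products of two spheres, chosen so that $M\#X_d$ has the given Betti numbers. For even $n$, include in $M$ one or two copies of $\CP^n$, according to the parity of $b_n$.
\end{proof}

\section{Examples: products of surfaces and blow-ups}\label{examples}

If $X$ in Theorem~\ref{general} is symplectic, the whole singular locus of $M\#X$ is new. In the two examples below it can therefore have any number $\ell\ge1$ of components. As on a surface, all values of the $\ell$ modular periods and of the regularized volume occur.

\begin{cor}
Let $M$ be as in Theorem~\ref{main}, and let $\Sigma_g$ be the closed oriented surface of genus $g$. Then $M\#(\Sigma_g)^n$ is log-symplectic for all large $g$.
\end{cor}

\begin{proof}
In the symmetric group on $2g-1$ letters, a cycle of length $2g-1$ is conjugate to its square, and hence is a commutator. So an elliptic curve $E$ has a cover $\gamma$ of degree $2g-1$ that is totally ramified over $0$ and unramified elsewhere. By the Riemann--Hurwitz formula this cover has genus $g$.

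The holomorphic map $\gamma(x_1)+\dots+\gamma(x_n)$ from $(\Sigma_g)^n$ to $E$ has a single critical point, where it equals $\sum z_j^{2g-1}$. Near the component of its zero set through that point, it is a singular fiber of order $2g-1$. Since $(\Sigma_g)^n$ has an orientation-reversing diffeomorphism, Lemma~\ref{index} and Theorem~\ref{general} apply.
\end{proof}

By a blow-up we mean the smooth operation that replaces a submanifold by the projectivization of its normal bundle, for some complex structure on that bundle. It does not change the fundamental group.

\begin{cor}
Every closed connected stably almost complex manifold $M$ of dimension $2n\ge6$ becomes log-symplectic after blowing up two points and then one submanifold of codimension four.
\end{cor}

\begin{proof}
By Lemma~\ref{index}, the manifold $M'=M\#\CP^n$ has a structure of positive index. Consider the pencil on $\CP^n$ spanned by the cone $x_1^d+\dots+x_n^d=0$ and a generic hypersurface of degree $d$. Its base locus $B$ is smooth and misses the vertex of the cone. The blow-up $X$ of $\CP^n$ along $B$ is K\"ahler, and the pencil gives it a singular fiber of order $d$.

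By Theorem~\ref{general}, the manifold $M'\#X$ is log-symplectic for large $d$. It is the blow-up of $M'\#\CP^n$ along $B$. Finally, a connected sum with $\CP^n$, taken with either orientation, is the blow-up of a point.
\end{proof}

\end{document}
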